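\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}
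\newcommand{\bbD}{\mathbb D}
\newcommand{\An}{\mathrm{An}_k}
\newcommand{\Afd}{\mathrm{Afd}_k}
\newcommand{\dAn}{\mathrm{dAn}_k}
\newcommand{\dAfd}{\mathrm{dAfd}_k}
\newcommand{\HTop}{\mathrm{HTop}(\cT)}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\cl}{^{\mathrm{cl}}}
\newcommand{\et}{_{\mathrm{\acute{e}t}}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\dSp}{dSp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Derived analytic spaces via cosimplicial polydiscs]{Derived non-archimedean analytic spaces via cosimplicial polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
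We give a short proof of the three foundational theorems of Porta and Yu on derived non-archimedean analytic spaces: the embedding of ordinary rigid spaces, the existence of fiber products, and the comparison with higher Deligne-Mumford stacks.
We work with their definitions, over an arbitrary non-archimedean field.
All three theorems are deduced from one description of the local models: derived affinoid spaces are exactly the limits of cosimplicial polydiscs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\paragraph{\textbf{Motivations}}
In \cite{PY}, Porta and Yu defined the $\infty$-category $\dAn$ of derived analytic spaces over a non-archimedean field $k$, and proved three theorems on which the later theory rests.
Each of the three has its own proof there.
The embedding of ordinary spaces goes through a comparison of analytic and algebraic structures on topoi.
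Fiber products use two unramifiedness statements and Lurie's theory of closed immersions \cite{DAGIX}, together with a theorem on truncations that depends on Elkik's algebraization.
The comparison with stacks goes through derived Deligne-Mumford stacks and a descent statement for the property of being affinoid.

The purpose of this paper is to derive the three theorems from a single construction, which needs none of these ingredients.

\bigskip
\paragraph{\textbf{Basic ideas and main results}}
A derived ring can be resolved by polynomial rings, and derived tensor products can then be computed degree by degree.
We show that unit polydiscs play the same role for the structured topoi of \cite{PY}.

\begin{thm}[cf.\ Proposition \ref{prop:tot} and Theorem \ref{thm:presentation}]\label{intro:presentation}
The limit of a cosimplicial polydisc, taken in hypercomplete structured $\infty$-topoi, exists and is a derived $k$-affinoid space.
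Every derived $k$-affinoid space is such a limit.
Every morphism between derived $k$-affinoid spaces is the limit of a cosimplicial map which is a projection in each degree.
\end{thm}

Here is why the limit is easy to compute.
All its transition maps that matter are closed immersions, so its topos is that of the ordinary equalizer.
Its structure sheaf is a geometric realization, and geometric realizations of analytic structures, unlike pushouts, are computed objectwise.
Finally, the cycles and the boundaries of a simplicial Tate algebra are ideals in noetherian rings, and this gives the coherence of the homotopy sheaves.
In the other direction, a presentation is obtained by attaching cells.

From Theorem \ref{intro:presentation} and one gluing argument we obtain the main results of \cite{PY}.

\begin{thm}[cf.\ Theorem \ref{thm:embedding}]
The natural functor from quasi-paracompact quasi-separated rigid $k$-analytic spaces to $\dAn$ is fully faithful.
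\end{thm}

\begin{thm}[cf.\ Theorem \ref{thm:products}]
Every diagram $X\to Z\leftarrow Y$ in $\dAn$ has a limit.
\end{thm}

\begin{thm}[cf.\ Theorem \ref{thm:stacks}]
The $\infty$-category of higher $k$-analytic Deligne-Mumford stacks is equivalent to the full subcategory of $\dAn$ whose objects are discrete and $n$-localic for some $n$.
\end{thm}

The word ``$n$-localic'' is understood up to hypercompletion, as in the proofs of \cite{PY}; see Remark \ref{rem:conventions}.

\bigskip
\paragraph{\textbf{Outline of the paper}}
In Section \ref{sec:def}, we recall the definitions and list the results that we quote.
In Section \ref{sec:topos}, we prove two facts about ordinary étale topoi.
In Section \ref{sec:polydiscs}, we prove Theorem \ref{intro:presentation}.
In Sections \ref{sec:embedding}, \ref{sec:products} and \ref{sec:stacks}, we deduce the three other theorems.

\bigskip
\paragraph{\textbf{Notations and terminology}}
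The field $k$ is complete for a nontrivial non-archimedean absolute value, with valuation ring $k^\circ$ and residue field $\tilde k$.
For a $k^\circ$-module $N$ we put $N_k=N\otimes_{k^\circ}k$.
We write $\An$ for the category of quasi-paracompact quasi-separated rigid spaces over $k$, called $k$-analytic spaces, and $\Afd$ for the affinoid ones.
The site $\An$ is treated as small, with the usual set-theoretic conventions.
The analytic affine space is $\bA^n$, and a \emph{polydisc} is a closed unit polydisc $\bD^n$.

The $\infty$-category of spaces is $\cS$, and $\Tot$ denotes the limit of a cosimplicial object.
A family $\{U_i\to U\}$ in an $\infty$-topos \emph{covers} $U$ if $\coprod U_i\to U$ is an effective epimorphism.
We use \cite{HTT} freely.

\bigskip
\paragraph{\textbf{Related works}}
No result of \cite{PY} is assumed, but we reuse some of its ideas.
Proposition \ref{prop:closed} and Lemma \ref{lem:structures}(ii) are versions of \cite[Proposition 3.5, Lemmas 3.8 and 3.13]{PY}, with similar proofs.
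Proposition \ref{prop:rigidity} is close to \cite[Lemma 4.5]{PY}, itself modelled on \cite[Tag 04JH]{Stacks}; our argument with closed points is different.
Lemma \ref{lem:structures}(i) is due to Lurie \cite[\S 3.3]{DAGV}.
The formalism of functors of points follows \cite[\S 2.4]{DAGV}, Carchedi \cite{Car} and \cite[\S 7]{PY}.
The cell attachments are André's step-by-step construction \cite{And}, and the finiteness of the homotopy groups of a degreewise noetherian simplicial ring is a classical observation.

Describing structured spaces by algebras over a Lawvere theory is also a known idea.
See Borisov-Noel \cite{BN} and Carchedi-Steffens \cite{CS} for derived manifolds, and Pridham \cite{Pri} for complex analytic and overconvergent geometry.
Ben-Bassat, Kelly and Kremnizer \cite{BKK} use Lawvere theories of Tate algebras within different foundations, and leave the non-archimedean comparison with \cite{PY} to future work.
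To our knowledge, Theorem \ref{intro:presentation} has not been proved before for the spaces of \cite{PY}.

\section{Basic definitions}\label{sec:def}

In this section, we recall the objects of \cite[\S 2]{PY} and state the results that will be used without proof.
Let $\cT$ be the category of smooth $k$-analytic spaces.

\begin{defin}[{\cite[3.1.4]{DAGV}}]
A \emph{$\cT$-structure} on an $\infty$-topos $\cX$ is a functor $\cO\colon\cT\to\cX$ that preserves finite products and pullbacks along étale morphisms, and sends étale coverings to covers.
A morphism of $\cT$-structures is \emph{local} if its naturality square at every étale morphism is cartesian.

We write $\HTop$ for the $\infty$-category of pairs $X=(\cX,\cO_X)$, with $\cX$ a hypercomplete $\infty$-topos and $\cO_X$ a $\cT$-structure on it.
The fiber of $\Map(Y,X)\to\Map(\cY,\cX)$ over a geometric morphism $g$ is the space of local morphisms $g^\sharp\colon g\inv\cO_X\to\cO_Y$.
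\end{defin}

The object $\cO\alg=\cO(\bA^1)$ is a sheaf of simplicial commutative $k$-algebras.
For $U\in\cX$ we put $X_U=(\cX_{/U},\cO_X|_U)$.
Morphisms equivalent to some $X_U\to X$ are called \emph{étale}.

\begin{construction}
For $X\in\An$, let $X\et$ be the site of affinoid spaces étale over $X$, and let $\cX_X$ be the $\infty$-topos of \emph{hypercomplete} sheaves on it.
It is the hypercompletion of a $1$-localic $\infty$-topos.
So for $\cY$ hypercomplete, geometric morphisms $\cY\to\cX_X$ are the same as morphisms between the ordinary topoi of discrete objects \cite[6.4.5.8, 6.5.2.13]{HTT}.

Put $\cO_X(M)=\Hom(-,M)$.
This functor preserves limits.
If $M'\to M$ is étale, the fiber of $\cO_X(M')\to\cO_X(M)$ over a section $V\to M$ is represented by $V\times_MM'$.
Hence $\cO_X$ is a $\cT$-structure, and $f\inv\cO_X\to\cO_Y$ is local for every $f\colon Y\to X$.
Only ordinary topoi and sheaves of sets are involved, so we get a functor
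\[\Phi\colon\An\to\HTop,\qquad X\mapsto(\cX_X,\cO_X).\]
For $V\to X$ étale we have $\Phi(V)\simeq\Phi(X)_V$.
\end{construction}

\begin{defin}[cf.\ {\cite[Definition 2.5]{PY}}]\label{def:dan}
An object $X$ of $\HTop$ is a \emph{derived affinoid space} if
\begin{enumerate}[(i)]
\item $(\cX,\pi_0\cO_X\alg)$ is equivalent, as an $\infty$-topos with a sheaf of $k$-algebras, to $(\cX_{X\cl},\cO\alg_{X\cl})$ for some $X\cl\in\Afd$;
\item every $\pi_n\cO_X\alg$ is a coherent sheaf on $X\cl$.
\end{enumerate}
For any $X\in\HTop$, an object $U\in\cX$ is \emph{affinoid} if $X_U$ is a derived affinoid space.
We call $X$ a \emph{derived $k$-analytic space} if the final object of $\cX$ is covered by affinoid objects.
We obtain full subcategories $\dAfd\subset\dAn\subset\HTop$.

We call $X$ \emph{discrete} if $\cO_X$ takes discrete values, and \emph{$n$-localic} if $\cX$ is the hypercompletion of an $n$-localic $\infty$-topos.
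The discrete objects of $\dAn$ form $\dAn^0$, which contains the image of $\Phi$.
\end{defin}

\begin{rem}\label{rem:conventions}
The definition in \cite{PY} allows arbitrary $k$-analytic spaces as charts; covering them by affinoids gives the form above.
Condition (i) concerns only the sheaf of $k$-algebras, and we assume no compatibility with the analytic structure.
The hypercompletion in the definition of ``$n$-localic'' is needed because étale sheaves need not be hypercomplete.
It is how the term is used in \cite[proof of Proposition 7.17]{PY}.
\end{rem}

\subsection{Results quoted from the theory of structured spaces}
The following facts hold for every pregeometry.
They pass to the hypercomplete setting because hypercompletion is a right adjoint on $\infty$-topoi and hypercompleteness is a local property \cite[\S 6.5.2]{HTT}.

\begin{enumerate}[(S1)]
\item For $M\in\cT$ and $Y\in\HTop$, pulling back the tautological section gives $\Map(Y,\Phi(M))\simeq\Gamma(\cY,\cO_Y(M))$ \cite[2.2.12 and \S 3.5]{DAGV}.
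In particular, $\Phi|_\cT$ preserves finite products.
\item For $f\colon Y\to X$ and $U\in\cX$, the space of lifts of $f$ to $X_U$ is $\Gamma(\cY,f\inv U)$ \cite[2.3.4]{DAGV}.
So $Y\times_XX_U\simeq Y_{f\inv U}$, and $U\mapsto X_U$ embeds $\cX$ fully faithfully in $\HTop_{/X}$.
\item A small diagram in $\HTop$ with étale transition maps has a colimit.
The colimit cocones of such diagrams are exactly the $(X_{U_\alpha}\to X)$, where $(U_\alpha)$ is a diagram in $\cX$ whose colimit is final \cite[2.3.5]{DAGV}.
\end{enumerate}

\subsection{Results quoted from ordinary rigid geometry}
Let $X=\Sp B$ be affinoid, and let $|X|=\Spa(B,B^\circ)$ be its adic spectrum.

\begin{enumerate}[(R1)]
\item Affinoid algebras are noetherian, and $k$-algebra maps between them are continuous.
The $\tilde k$-algebra $B^\circ/B^{\circ\circ}$ is finitely generated \cite[\S\S 6.1, 6.3]{BGR}.
\item A morphism is étale when it is flat and unramified on the local rings at classical points.
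A morphism $\Sp C\to X$ is étale if and only if $C\cong B\langle T_1,\dots,T_m\rangle/(r_1,\dots,r_m)$ with $\det(\partial r_i/\partial T_j)$ invertible in $C$; in that case $C$ is flat over $B$.
A smooth space is locally étale over an affine space.
See \cite[\S 3.1]{dJvdP} and \cite[\S\S 1.6, 1.7]{Hub}.
\item The space $|X|$ is spectral.
If $x\in|X|$ has valuation ring $k(x)^+\subset k(x)$, its specializations correspond to the valuation rings of $k(x)$ lying between the image of $B^\circ$ and $k(x)^+$.
Étale maps are open on adic spectra, and the coverings in $X\et$ are the families that are surjective on adic spectra.
So subsheaves of $V\in X\et$ correspond to open subsets of $|V|$.
Geometric points form a conservative family for sheaves of sets, and the stalks of $V\in X\et$ are its geometric fibers, which are finite \cite[\S\S 1.1, 1.7, 2.1, 2.5]{Hub}.
\item Global sections identify coherent sheaves on $X\et$ with finite $B$-modules, and coherent sheaves have no higher cohomology on $X\et$ (\cite[\S 3.2]{dJvdP}, \cite{BG}).
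\end{enumerate}

If the cohomology sheaves of a possibly unbounded complex $K$ on a site are acyclic on all objects, then $H^q(U,K)=\Gamma(U,\mathcal H^q(K))$ for all $U$ and $q$ \cite[Tag 0BKZ]{Stacks}.
With (R4), this gives for every derived affinoid space $X$
\begin{equation}\label{eq:acyclic}
\pi_n\Gamma(\cX,\cO_X\alg)\cong\Gamma(X\cl,\pi_n\cO_X\alg).
\end{equation}
The same deduction appears in \cite[\S 3]{PYHom}.

\section{Properties of the étale topos}\label{sec:topos}

In this section, we show that the ringed étale topos detects morphisms of affinoid spaces, and we describe its behavior under closed immersions.
Only sheaves of sets are involved.

\subsection{Rigidity}

\begin{lem}\label{lem:closed_points}
For every morphism $W\to X$ in $\Afd$, the map $|W|\to|X|$ sends closed points to closed points.
\end{lem}

\begin{proof}
Let $x\in|\Sp B|$, let $\kappa(x)$ be the residue field of $k(x)^+$, and let $R\subset\kappa(x)$ be the image of $B^\circ$.
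By (R3), the specializations of $x$ correspond to the valuation rings of $\kappa(x)$ containing $R$.
So $x$ is closed if and only if $\kappa(x)$ is integral over $R$.
Since $R$ is finitely generated over $\tilde k$, the Nullstellensatz shows that this happens if and only if $\kappa(x)$ is algebraic over $\tilde k$.
If $w$ maps to $x$ then $\kappa(x)\subset\kappa(w)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:rigidity}
Let $X,Y\in\Afd$.
Let $g\colon\cX_Y\to\cX_X$ be a geometric morphism and $g^\sharp\colon g\inv\cO_X\alg\to\cO_Y\alg$ a map of sheaves of $k$-algebras.
Let $f\colon Y\to X$ be the morphism given by $g^\sharp$ on global sections.
Then $(g,g^\sharp)$ is isomorphic to the morphism of ringed topoi induced by $f$.
\end{prop}

\begin{proof}
Let $V\in X\et$.
A function $b$ on $V$ is a map $V\to\cO_X\alg$, and so gives a map $g^\sharp\circ g\inv(b)\colon g\inv V\to\cO_Y\alg$.
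Evaluating these maps at a section of $g\inv V$ over $U\in Y\et$, we get a homomorphism of $\cO(X)$-algebras $\cO(V)\to\cO(U)$.
By (R1) this is an $X$-morphism $U\to V$.
We have defined
\[\alpha_V\colon g\inv V\longrightarrow f\inv V=V\times_XY,\]
naturally in $V$.
It extends by colimits to $\alpha\colon g\inv\to f\inv$, and $f^\sharp\circ\alpha=g^\sharp$ by construction.
We must show that $\alpha_V$ is an isomorphism.

The diagonal of $V\times_XV$ is open and closed.
Both $g\inv$ and $f\inv$ preserve the decomposition into the diagonal and its complement, and $\alpha$ respects it.
So $\alpha_V$ is injective, and $g\inv V$ corresponds to an open subset of $|W|$, where $W=V\times_XY$.

Suppose that its complement is nonempty.
The complement then contains a closed point $w$.
Choose a geometric point at $w$, with images $\bar y$ in $Y$ and $\bar x$ in $X$.
The support $x$ of $\bar x$ is closed by Lemma \ref{lem:closed_points}.
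Let $d$ be the cardinality of $V_{\bar x}=(f\inv V)_{\bar y}$.
In the $d$-fold fiber power of $V$ over $X$, let $C$ be the open and closed subspace of tuples with distinct entries.
Its image in $|X|$ contains $x$.
So $X$ is covered by $C$ and the affinoid open subsets $V_j$ of $|X|\setminus\{x\}$, and therefore $Y$ is covered by $g\inv C$ and the $g\inv V_j$.
The stalk $(g\inv V_j)_{\bar y}$ is empty, since it maps to $(V_j)_{\bar x}=\emptyset$.
Hence $(g\inv C)_{\bar y}$ is nonempty.
An element of it gives $d$ elements of $(g\inv V)_{\bar y}$ with distinct images in $V_{\bar x}$.
So $\alpha_V$ is surjective at $\bar y$, contradicting the choice of $w$.
\end{proof}

In particular, for every morphism $Y\to X$ in $\dAfd$, the underlying geometric morphism and the map on $\pi_0\cO\alg$ are induced by a morphism $Y\cl\to X\cl$.

\subsection{Closed immersions}

\begin{prop}\label{prop:closed}
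Let $i\colon X\to M$ be a closed immersion in $\Afd$.
\begin{enumerate}[(i)]
\item On sheaves of sets, the counit $i\inv i_*\to\mathrm{id}$ is an isomorphism.
\item For $\cY$ hypercomplete, $\Map(\cY,\cX_X)\to\Map(\cY,\cX_M)$ is the inclusion of the components formed by those $g$ with $g\inv(M\setminus X)=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $V_X=V\times_MX$.
Every $U\in X\et$ is isomorphic to $V_X$ for some $V\in M\et$.
Indeed, present $U$ as in (R2), and choose $c\in k^\times$ such that the Jacobian determinant has absolute value at least $|c|$ on $U$.
Lift the equations to $M\times\bD^m$, and let $V$ be the part of their zero locus where the same inequality holds.

Now $i\inv i_*F$ is the sheafification of $U\mapsto\colim F(V_X)$, the colimit being indexed by the cofiltered category of pairs $(V,\,U\to V_X)$.
By the previous paragraph applied to $V_X\subset V$, every pair is refined by one in which $U\to V_X$ is an isomorphism.
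So the colimit is $F(U)$, which proves (i).

Thus $i_*$ is fully faithful.
The sheaves in its image are final over $M\setminus X$.
Conversely, let $G$ be final over $M\setminus X$.
Then $G\to i_*i\inv G$ is bijective at the geometric points of $M\setminus X$, and by (i) also at those of $X$.
So $i$ identifies the ordinary étale topos of $X$ with the closed subtopos complementary to $M\setminus X$.
Statement (ii) is the universal property of this subtopos \cite[IV, \S 9]{SGA4}.
\end{proof}

\section{Cosimplicial polydiscs}\label{sec:polydiscs}

The goal of this section is Theorem \ref{intro:presentation}.
First we compute the limit of a cosimplicial polydisc.
Then we construct presentations.

\subsection{Limits}

\begin{lem}\label{lem:structures}
Let $\cX$ be an $\infty$-topos.
\begin{enumerate}[(i)]
\item Let $\cO_\bullet$ be a simplicial object in the $\infty$-category of $\cT$-structures on $\cX$ and local morphisms.
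Its objectwise realization $\cO$ is a $\cT$-structure, and is the colimit of $\cO_\bullet$ in that $\infty$-category.
\item A local morphism $\cO\to\cO'$ that is an equivalence on $\bA^1$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Realizations commute with finite products.
For $M'\to M$ étale, the transformation $\cO_\bullet(M')\to\cO_\bullet(M)$ is cartesian, so descent \cite[6.1.3.9]{HTT} gives
\[\cO_n(M')\simeq\cO_n(M)\times_{\cO(M)}\cO(M').\]
The remaining two axioms for $\cO$, and the locality of a morphism $\cO\to\cO'$, can be tested after base change along the effective epimorphisms $\cO_0(N)\to\cO(N)$, $N\in\cT$.
By the displayed formula, they become the same axioms for $\cO_0$ and the locality of $\cO_0\to\cO'$.
The formula also says that each $\cO_n\to\cO$ is local, so $\cO$ has the required universal property.

(ii) Cover $M\in\cT$ by spaces $V_i$ étale over $\bA^{n_i}$.
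The map $\cO(V_i)\to\cO'(V_i)$ is a base change of $\cO(\bA^{n_i})\to\cO'(\bA^{n_i})$, hence an equivalence.
It is also a base change of $\cO(M)\to\cO'(M)$, and the $\cO'(V_i)$ cover $\cO'(M)$.
\end{proof}

\begin{prop}\label{prop:tot}
Let $M^\bullet=\Sp E_\bullet$ be a cosimplicial polydisc.
Then each $\pi_nE$ is a finite module over $B=\pi_0E$.
The limit $X=\Tot\Phi(M^\bullet)$ exists in $\HTop$ and is a derived affinoid space with $X\cl=\Sp B$.
The natural maps $\pi_nE\to\Gamma(X\cl,\pi_n\cO_X\alg)$ are isomorphisms.
\end{prop}

\begin{proof}
The space $S=\Sp B$ is the equalizer of $d^0,d^1\colon M^0\to M^1$.
It comes with compatible closed immersions $\iota_n\colon S\to M^n$.

\emph{The topos.}
Let $\cY$ be hypercomplete.
By Proposition \ref{prop:closed}(ii), the map
\begin{equation}\label{eq:topoi}
\Map(\cY,\cX_S)\longrightarrow\Tot\Map(\cY,\cX_{M^\bullet})
\end{equation}
is the inclusion of those families $(g^n)$ for which every $g^n$ factors through $\cX_S$.
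We claim that all families have this property.
It suffices to treat $g^0$, since the other $g^n$ factor through it.
The closed immersions $d^0$ and $d^1$ have a common retraction, so $S=(d^0)\inv(d^1M^0)$.
Put $\Omega=M^1\setminus d^1M^0$.
As $d^0g^0\simeq d^1g^0$, we get
\[(g^0)\inv(M^0\setminus S)=(d^0g^0)\inv\Omega=(d^1g^0)\inv\Omega=\emptyset.\]
So \eqref{eq:topoi} is an equivalence.

\emph{The structure sheaf.}
Let $\cO_X$ be the realization of $\iota_\bullet\inv\cO_{M^\bullet}$, and put $X=(\cX_S,\cO_X)$.
For $Y\in\HTop$, the map $\Map(Y,X)\to\Tot\Map(Y,\Phi(M^\bullet))$ lies over \eqref{eq:topoi}.
It is an equivalence on the fiber over each $g$ by Lemma \ref{lem:structures}(i), because $g\inv$ preserves realizations.
So $X$ is the limit.

\emph{The homotopy groups of $E$.}
We have $\pi_nE=I_n/J_n$, where
\[I_n=\bigcap_{i\ge0}\ker(d_i\colon E_n\to E_{n-1}),\qquad J_n=d_0\Big(\bigcap_{i>0}\ker(d_i\colon E_{n+1}\to E_n)\Big),\]
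and $I_0=E_0$.
Face maps are surjective, so both are ideals of the noetherian ring $E_n$.
Thus $\pi_nE$ is a finite $E_n$-module.
An element $a\in\ker(E_n\to B)$, seen as a map $\Delta^n\to E$, lands in the component of $0$ and is therefore homotopic to $0$.
Multiplying such a homotopy by $z\in I_n$ gives a null-homotopy of $az$ relative to $\partial\Delta^n$.
So $E_n$ acts through $B$, and $\pi_nE$ is a finite $B$-module.

\emph{The homotopy sheaves.}
The sheaf $\cO_X\alg$ is the realization of the simplicial sheaf of rings $R_\bullet=\iota_\bullet\inv\cO\alg_{M^\bullet}$.
By (R2), $R_n$ is flat over $E_n$.
For a closed immersion $j\colon\Sp C'\to\Sp C$ we have $j_*\cO\alg=\cO\alg\otimes_CC'$, so $j\inv\cO\alg\otimes_CC'\cong\cO\alg$ by Proposition \ref{prop:closed}(i).
Applying this to the cofaces and to $\iota_n$ gives
\[R_n\otimes_{E_n,d_i}E_{n-1}\cong R_{n-1},\qquad R_n\otimes_{E_n}B\cong\cO_S\alg.\]
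So each face map of $R$ is surjective, and its kernel is generated by the kernel of the same face map of $E$.
Flat extension of ideals commutes with finite intersections.
Hence the cycles and the boundaries in $R_n$ are $I_nR_n$ and $J_nR_n$, and
\[\pi_n\cO_X\alg=I_nR_n/J_nR_n\cong R_n\otimes_{E_n}\pi_nE\cong\cO_S\alg\otimes_B\pi_nE.\]
We conclude by (R4).
\end{proof}

\subsection{Presentations}

Let $\bbD\subset\cT$ be the full subcategory of polydiscs.
A \emph{$\bbD$-algebra} is a functor from $\bbD$ to sets that preserves finite products.
We identify it with its value on $\bD^1$, which is a $k^\circ$-algebra with further operations.
The free $\bbD$-algebra on $n$ generators is $\Hom(\bD^n,-)$, that is, $k^\circ\langle T_1,\dots,T_n\rangle$.

As for any algebraic theory, simplicial $\bbD$-algebras form a model category with objectwise weak equivalences and fibrations, and it presents the $\infty$-category $\Fun^\times(\bbD,\cS)$ of functors preserving finite products \cite[\S 5.5.9]{HTT}.
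Every object is a simplicial group, hence fibrant.

\begin{defin}
To \emph{attach an $n$-cell} to a simplicial $\bbD$-algebra is to form a pushout along the map of free algebras induced by $\partial\Delta^n\subset\Delta^n$.
A morphism $P\to Q$ is \emph{cellular} if it is obtained by attaching finitely many $n$-cells for $n=0,1,2,\dots$ in turn.
We call $Q$ \emph{cellular} if $k^\circ\to Q$ is.
\end{defin}

In degree $m$, an $n$-cell contributes one free generator for each surjection $[m]\to[n]$.
So a cellular morphism adjoins finitely many free generators in each degree.
If $Q$ is cellular, then it is cofibrant and $M_Q^\bullet=\Sp(Q_\bullet)_k$ is a cosimplicial polydisc.
We put
\[\dSp Q=\Tot\Phi(M_Q^\bullet).\]
For $Y\in\HTop$, let $\Gamma^\circ Y\in\Fun^\times(\bbD,\cS)$ be the functor $M\mapsto\Gamma(\cY,\cO_Y(M))$.
Since $Q$ is the realization of the functors $Q_m=\Hom(M_Q^m,-)$, the Yoneda lemma and (S1) give
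\begin{equation}\label{eq:adjunction}
\Map(Y,\dSp Q)\simeq\Tot\,(\Gamma^\circ Y)(M_Q^\bullet)\simeq\Map(Q,\Gamma^\circ Y),
\end{equation}
naturally in $Y$ and $Q$.

\begin{lem}\label{lem:sections}
Let $X\in\dAfd$ with $X\cl=\Sp B$.
Then $\pi_0\Gamma^\circ X=B^\circ$, and for $n\ge1$ the group $\pi_n\Gamma^\circ X$ is the finite $B$-module $\Gamma(X\cl,\pi_n\cO_X\alg)$.
\end{lem}

\begin{proof}
A $\cT$-structure sends open immersions to monomorphisms.
So $\Gamma^\circ X$ is a union of components of $\Gamma(\cX,\cO_X\alg)$, and by \eqref{eq:acyclic} it remains to say which ones.
Let $a\in\Gamma(\cX,\cO_X\alg)$ have class $b\in B$.
Closed discs centered at $0$ cover $\bA^1$, and $X\cl$ is quasi-compact.
So $a$ is a section of $\cO_X(D)$ for some closed disc $D\supset\bD^1$, and defines $g\colon X\to\Phi(D)$.
By (S1) and (S2), $a$ lies in $\Gamma^\circ X$ if and only if $g\inv(\bD^1)$ is final.
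By Proposition \ref{prop:rigidity}, $g\inv(\bD^1)$ is the domain $\{|b|\le1\}$ of $X\cl$.
It is all of $X\cl$ exactly when $b\in B^\circ$.
\end{proof}

\begin{lem}\label{lem:recognition}
Let $X\in\dAfd$, let $Q$ be cellular, and let $Q\to\Gamma^\circ X$ induce isomorphisms on $(\pi_n)_k$ for all $n$.
Then the corresponding morphism $u\colon X\to\dSp Q$ is an equivalence.
\end{lem}

\begin{proof}
By Proposition \ref{prop:tot} and Lemma \ref{lem:sections}, $u$ is a morphism of derived affinoid spaces which is bijective on the global sections of every $\pi_n\cO\alg$.
Take $n=0$: Proposition \ref{prop:rigidity} shows that $u$ is an equivalence on topoi and on $\pi_0\cO\alg$.
By (R4) it is then an isomorphism on every $\pi_n\cO\alg$.
By hypercompleteness $u^\sharp$ is an equivalence on $\bA^1$, and Lemma \ref{lem:structures}(ii) applies.
\end{proof}

\begin{thm}\label{thm:presentation}
Let $X\in\dAfd$ and let $P$ be cellular.
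Every morphism $X\to\dSp P$ factors as
\[X\xrightarrow{\ \sim\ }\dSp Q\longrightarrow\dSp P\]
for some cellular morphism $P\to Q$.
In particular, taking $P=k^\circ$, we have $X\simeq\dSp Q$ for some cellular $Q$.
\end{thm}

\begin{proof}
Let $X\cl=\Sp B$, and represent $\Gamma^\circ X$ by a simplicial $\bbD$-algebra $A$.
By \eqref{eq:adjunction} and the cofibrancy of $P$, the given morphism comes from a map $P\to A$.
For a factorization $P\to Q\xrightarrow{\varphi}A$, let $H_j(Q)$ be the homology of the mapping cone of $NQ\to NA$, where $N$ denotes normalized chains.
By Lemma \ref{lem:recognition}, it suffices to make all the $H_j(Q)_k$ vanish by attaching cells.

Choose a surjection $k\langle T_1,\dots,T_r\rangle\to B$.
The images of the $T_i$ lie in $B^\circ=\pi_0A$.
Lift them to $A_0$ and attach the corresponding $0$-cells to $P$.
For the resulting $Q$, the map $(Q_0)_k\to B$ is continuous by (R1), so it extends the chosen surjection.
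Thus $H_0(Q)_k=0$.
From now on $Q_0$ does not change, and all our complexes are $Q_0$-linear through the degeneracies.

Let $n\ge1$, and suppose that $H_j(Q)_k=0$ for $j<n$.
The homotopy groups of $Q_k$ and $A_k$ are finite over the noetherian ring $(Q_0)_k$, by Proposition \ref{prop:tot} and Lemma \ref{lem:sections}.
So $H_n(Q)_k$ is generated by finitely many cycles of the cone.
Such a cycle is a pair $(q,a)$, with $q\in N_{n-1}Q$ a cycle, $a\in N_nA$ and $d_0a=\varphi(q)$.
It defines a map $\partial\Delta^n\to Q$ with faces $(q,0,\dots,0)$, together with a filler in $A$.
Attaching these $n$-cells gives $Q\to Q'\to A$.
The two cones agree in degrees at most $n$, so $H_j(Q)\to H_j(Q')$ is surjective for $j\le n$.
The chosen cycles become boundaries.
Hence $H_j(Q')_k=0$ for $j\le n$.

The sequence obtained by iterating this step stabilizes in each degree, and its colimit is the required algebra.
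\end{proof}

\section{Fully faithful embedding of $k$-analytic spaces}\label{sec:embedding}

In this section, we show that $\Phi$ is fully faithful.
The affinoid case follows directly from Theorem \ref{thm:presentation}.
We then set up a gluing argument that will also serve in the next two sections.

\begin{cor}\label{cor:affinoid}
The functor $\Phi$ identifies $\Afd$ with the $\infty$-category of discrete derived affinoid spaces.
\end{cor}

\begin{proof}
Let $X,Y\in\Afd$, and write $\Phi(X)\simeq\Tot\Phi(M^\bullet)$ using Theorem \ref{thm:presentation}.
By (S1), the limit cone comes from a cone $X\to M^\bullet$ in $\Afd$.
By Proposition \ref{prop:tot}, this is a limit cone in $\Afd$.
Using (S1) again,
\[\Map(\Phi(Y),\Phi(X))\simeq\Tot\Hom(Y,M^\bullet)\simeq\Hom(Y,X).\]

Now let $X\in\dAfd$ be discrete, with $X\cl=\Sp B$.
Then $\Gamma^\circ X$ is a $\bbD$-algebra with underlying $k^\circ$-algebra $B^\circ$.
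Evaluation of its operations at $(b_1,\dots,b_n)$ is a $k^\circ$-algebra map $k^\circ\langle T_1,\dots,T_n\rangle\to B^\circ$ sending $T_i$ to $b_i$.
By (R1) there is only one such map.
So $\Gamma^\circ X\cong\Gamma^\circ\Phi(X\cl)$.
By Lemma \ref{lem:recognition}, a presentation $\dSp Q$ of $\Phi(X\cl)$ is also one of $X$.
\end{proof}

Let $(\cC,\cD)$ be either $(\dAfd,\dAn)$ or $(\Afd,\dAn^0)$.
In both cases the objects of $\cD$ are locally in $\cC$.
By Theorem \ref{thm:presentation} and \eqref{eq:adjunction}, $\cC$ is essentially small.
Its \emph{coverings} are the families $\{T_{V_i}\to T\}$ with $\{V_i\to T\cl\}$ a covering in $(T\cl)\et$.
They are stable under base change by (S2) and Proposition \ref{prop:rigidity}.
Let $\St(\cC)$ be the $\infty$-topos of \emph{stacks}, that is, of hypercomplete sheaves on $\cC$.

For $T\in\cC$, the functor $V\mapsto T_V$ on $(T\cl)\et$ preserves fiber products and coverings, and every covering of $T_V$ comes from one of $V$.
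So restriction $\rho_T$ along this functor commutes with hypersheafification (see \cite[\S 2.4]{PYstacks} for this generality on sites).
Hence a presheaf is a stack if and only if all its restrictions are hypercomplete sheaves, and $\rho_T\colon\St(\cC)\to\cX_{T\cl}$ preserves limits and colimits.

For $X\in\cD$, put $h_X=\Map(-,X)|_\cC$.
Call a morphism of stacks $F\to G$ \emph{étale} if its base change along every $h_T\to G$ with $T\in\cC$ has the form $h_{T_U}\to h_T$.

\begin{prop}\label{prop:points}
Let $X\in\cD$.
\begin{enumerate}[(i)]
\item The presheaf $h_X$ is a stack, and the functor $\cX\to\St(\cC)$, $U\mapsto h_{X_U}$, preserves colimits.
\item The functor $h\colon\cD\to\St(\cC)$ is fully faithful.
\item The functor $U\mapsto h_{X_U}$ identifies $\cX$ with the full subcategory of $\St(\cC)_{/h_X}$ of étale morphisms.
In particular, étale morphisms of stacks are stable under composition.
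\item A stack covered by étale morphisms from stacks $h_{X_i}$, with $X_i\in\cD$, lies in the essential image of $h$.
\end{enumerate}
\end{prop}

\begin{proof}
First note that affinoid objects generate $\cX$ under colimits.
Indeed, for $U$ affinoid, $\cX_{/U}$ is generated by the étale site of $(X_U)\cl$.
A general object is the realization of its product with the \v Cech nerve of an affinoid cover, and the terms of this simplicial object are coproducts of objects lying over affinoid ones.

(i) By (S3), $V\mapsto\Map(T_V,X)$ turns colimits in $\cX_{T\cl}$ into limits, so $h_X$ is a stack.
A morphism $f\colon T\to X$ with $T\in\cC$ is a global section of $\rho_Th_X$.
Taking the fiber of $\rho_TF$ over it defines a functor $\St(\cC)_{/h_X}\to\cX_{T\cl}$.
These functors preserve colimits and are jointly conservative.
By (S2) they send $h_{X_U}$ to $f\inv U$, and $f\inv$ preserves colimits.
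This proves (i).
(To settle size, run the argument first with large spaces.
It shows that $h_X$ is built from representables by small colimits, so its values are small.)

(ii) The map $\Map(X_U,Y)\to\Map(h_{X_U},h_Y)$ is an equivalence for $U$ affinoid, by the Yoneda lemma.
Both sides turn colimits in $U$ into limits, by (S3) and (i).
So it is an equivalence for $U$ final.

(iii) The functor is fully faithful and takes étale values by (ii) and (S2).
By (i), its image is closed under colimits.
Let $F\to h_X$ be étale.
The class of $U$ such that $F\times_{h_X}h_{X_U}$ lies in the image contains the affinoid objects and is closed under colimits.
So it contains the final object.

(iv) Let $F$ be the stack and $F_0=\coprod h_{X_i}$.
By (S3) and (i), $F_0$ lies in the image of $h$, and $F_0\to F$ is étale.
Each term of its \v Cech nerve $F_\bullet$ is étale over $F_0$ through every projection.
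By (ii) and (iii), $F_\bullet\simeq h_{Y_\bullet}$ for a simplicial object $Y_\bullet$ of $\cD$ with étale transition maps.
Its colimit $Y$ exists by (S3), and lies in $\cD$ because $Y_0$ covers it.
By (i), $h_Y\simeq\colim F_\bullet\simeq F$.
\end{proof}

\begin{thm}\label{thm:embedding}
For $X\in\An$, the stack $h_{\Phi(X)}$ on $\Afd$ is $\Hom(-,X)$.
Consequently $\Phi\colon\An\to\dAn$ is fully faithful.
\end{thm}

\begin{proof}
Let $V\subset X$ be an affinoid domain.
By (S2), the base change of $\Hom(-,X)\to h_{\Phi(X)}$ to $h_{\Phi(V)}$ is $\Hom(-,V)\to h_{\Phi(V)}$.
This is an equivalence by Corollary \ref{cor:affinoid}.
The $h_{\Phi(V)}$ cover $h_{\Phi(X)}$ by Proposition \ref{prop:points}(i), which proves the first statement.
The second follows, since $h$ and $X\mapsto\Hom(-,X)|_{\Afd}$ are both fully faithful.
\end{proof}

\section{Existence of fiber products}\label{sec:products}

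In this section, we construct fiber products of derived affinoid spaces degree by degree, and then glue them.

\begin{prop}\label{prop:affinoid_products}
The $\infty$-category $\dAfd$ has fiber products.
\end{prop}

\begin{proof}
Let $X\to Z\leftarrow Y$ be a diagram in $\dAfd$.
Applying Theorem \ref{thm:presentation} first to $Z$ and then to the two morphisms, we identify it with $\dSp Q\to\dSp P\leftarrow\dSp Q'$, where $P$, $P\to Q$ and $P\to Q'$ are cellular.
In each degree, the diagram $M_Q^n\to M_P^n\leftarrow M_{Q'}^n$ is a pair of projections $\bD^{a+b}\to\bD^a\leftarrow\bD^{a+c}$.
Its fiber product $N^n$ is the polydisc $\bD^{a+b+c}$, and $\Phi$ preserves this fiber product by (S1).
Limits commute with limits, so $\Tot\Phi(N^\bullet)$ is the fiber product $X\times_ZY$ in $\HTop$.
It is a derived affinoid space by Proposition \ref{prop:tot}.
\end{proof}

\begin{thm}\label{thm:products}
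For both choices of $(\cC,\cD)$, the essential image of $h\colon\cD\to\St(\cC)$ is closed under fiber products.
In particular, fiber products exist in $\dAn$.
\end{thm}

\begin{proof}
Let $f\colon X\to Z$ and $g\colon Y\to Z$ be morphisms in $\cD$, and put $F=h_X\times_{h_Z}h_Y$.
Cover the final object of $\cZ$ by affinoid objects $W$.
For each $W$, cover $f\inv W$ and $g\inv W$ by affinoid objects $U$ and $V$ respectively.
The stacks $h_{X_U}\times_{h_{Z_W}}h_{Y_V}$ are representable, because $\cC$ has fiber products.

Let $h_T\to F$ be a morphism with $T\in\cC$, and let $U',V',W'$ be the inverse images of $U,V,W$ on $T$.
By (S2), the base change of $h_{X_U}\times_{h_{Z_W}}h_{Y_V}\to F$ to $h_T$ is given by the object $U'\times_{W'}V'$ of the topos of $T$.
These objects cover the final object.
So $F$ has an étale cover by representable stacks, and Proposition \ref{prop:points}(iv) applies.
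The last assertion follows from the full faithfulness of $h$.
\end{proof}

\section{Comparison between derived spaces and non-derived stacks}\label{sec:stacks}

In this section, we identify higher Deligne-Mumford stacks among the stacks $h_X$.
We take $(\cC,\cD)=(\Afd,\dAn^0)$.
Every $k$-analytic space is covered by affinoids, so stacks on the étale site $\An$ are the same as stacks on $\Afd$.
From now on, \emph{representable} means representable by an object of $\An$.

\begin{defin}[{\cite[\S 2.3]{PYstacks}}]
A stack is \emph{$(-1)$-geometric} if it is representable.
A morphism is \emph{$n$-representable} if, for each of its base changes $G\to S$ with $S$ representable, $G$ is $n$-geometric.
It is in \emph{$n$-$\bP$} if moreover $G\to S$ is always an étale morphism of $\An$ (for $n=-1$), or $G$ always has an $n$-atlas whose members are étale over $S$ in $\An$ (for $n\ge0$).
For $n\ge0$, an \emph{$n$-atlas} of $F$ is a cover of $F$ by morphisms in $(n-1)$-$\bP$ with representable sources, and $F$ is \emph{$n$-geometric} if it has an $n$-atlas and an $(n-1)$-representable diagonal.

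A \emph{higher $k$-analytic Deligne-Mumford stack} is a stack that is $n$-geometric for some $n$.
\end{defin}

\begin{thm}\label{thm:stacks}
The functor $h$ restricts to an equivalence from the discrete derived $k$-analytic spaces that are $n$-localic for some $n$ to the higher $k$-analytic Deligne-Mumford stacks.
Its inverse is a fully faithful functor to $\dAn$ extending $\Phi$.
\end{thm}

We will show that both classes correspond to the stacks $h_X$ that are truncated.

\subsection{Geometric stacks}

\begin{lem}\label{lem:etale}
A morphism $f\colon Y\to S$ in $\An$ is étale if and only if it is étale as a morphism of stacks.
\end{lem}

\begin{proof}
By Proposition \ref{prop:points}(iii) and Theorem \ref{thm:embedding}, the second condition says that $\Phi(f)$ is étale.
This holds when $f$ is étale.
Conversely, it implies $f\inv\cO_S\alg\cong\cO_Y\alg$.
Let $y$ be a classical point of $Y$, let $s=f(y)$, and let $L$ be the common stalk of these sheaves at a geometric point over $y$.
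It is the filtered colimit of the local rings of the étale neighborhoods of $y$.
So $L$ is local and faithfully flat over $\cO_{Y,y}$, its maximal ideal is $\mathfrak m_yL$, and its residue field is separable algebraic over $k(y)$.
The same holds for $s$.
Therefore $\cO_{S,s}\to\cO_{Y,y}$ is flat, $\mathfrak m_s\cO_{Y,y}=\mathfrak m_y$, and $k(y)/k(s)$ is separable.
\end{proof}

\begin{prop}\label{prop:geometric_to_space}
Morphisms in $n$-$\bP$ are étale.
Every $n$-geometric stack is $(n+1)$-truncated and lies in the essential image of $h$.
\end{prop}

\begin{proof}
We use induction on $n$.
The case $n=-1$ follows from Lemma \ref{lem:etale} and Theorem \ref{thm:embedding}.
Let $n\ge0$.
By induction, an $n$-atlas is an étale cover.
So an $n$-geometric stack lies in the image of $h$ by Proposition \ref{prop:points}(iv).
Its diagonal is $n$-truncated by induction, so the stack is $(n+1)$-truncated.

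Let $G\to S$ be a base change of a morphism in $n$-$\bP$, with $S$ affinoid.
Choose an $n$-atlas of $G$ whose members are étale over $S$.
All terms of its \v Cech nerve are étale over $S$.
By Proposition \ref{prop:points}(i) and (iii), so is their colimit $G$.
\end{proof}

\begin{prop}\label{prop:space_to_geometric}
Let $F$ lie in the essential image of $h$, and let $F\to T$ be an $m$-truncated morphism to a representable stack, with $m\ge-2$.
Then $F$ is $(m+1)$-geometric.
\end{prop}

\begin{proof}
For $m=-2$ we have $F\simeq T$.
Let $m\ge-1$.
The relative diagonal $\delta\colon F\to F\times_TF$ is $(m-1)$-truncated.
Its base changes to representable stacks lie in the image of $h$ by Theorem \ref{thm:products}.
By induction, $\delta$ is $m$-representable.

For $S$ representable over $F\times F$, the stack $S\times_{F\times F}F$ is the base change of $\delta$ to the representable stack $S\times_{T\times T}T$.
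So the diagonal of $F$ is $m$-representable.
It follows that every morphism from a representable stack to $F$ is $m$-representable.

Choose an étale cover $\{V_i\to F\}$ by affinoids.
For $S$ representable over $F$, the stack $G=S\times_FV_i$ is $m$-geometric and étale over $S$.
If $m=-1$, then $G\to S$ is an étale morphism of $\An$ by Lemma \ref{lem:etale}.
If $m\ge0$, the members of any $m$-atlas of $G$ are étale over $G$ by Proposition \ref{prop:geometric_to_space}, hence étale over $S$ in $\An$ by Lemma \ref{lem:etale}.
So each $V_i\to F$ is in $m$-$\bP$, and $\{V_i\to F\}$ is an $(m+1)$-atlas.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stacks}}

It remains to translate truncatedness into a property of the topos.

\begin{prop}\label{prop:localic}
Let $X\in\dAn^0$ and $n\ge1$.
Then $X$ is $n$-localic if and only if $h_X$ is $n$-truncated.
\end{prop}

\begin{proof}
Suppose that $X$ is $n$-localic, and let $T\in\Afd$.
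Then $\Map(\cX_T,\cX)$ is a space of functors between the $n$-categories $\tau_{\le n-1}\cX_T$ and $\tau_{\le n-1}\cX$, so it is $n$-truncated.
The fibers of $h_X(T)\to\Map(\cX_T,\cX)$ are discrete because $\cO_T$ is.
So $h_X(T)$ is $n$-truncated.

Conversely, suppose that $h_X$ is $n$-truncated.
For affinoid objects $U,V\in\cX$, the space $\Map_\cX(U,V)$ is a fiber of $\Map(X_U,X_V)\to\Map(X_U,X)$.
This is a map from a set to an $n$-truncated space, so its fibers are $(n-1)$-truncated.
As affinoid objects generate $\cX$, they are all $(n-1)$-truncated.
Their closure $\cB\subset\cX$ under finite limits is thus an essentially small $n$-category.

The inclusion of $\cB$ extends to a left exact functor $q^*\colon\PSh(\cB)\to\cX$ with a right adjoint $q_*$ \cite[6.1.5.2]{HTT}.
We claim that the counit $\varepsilon_G\colon q^*q_*G\to G$ is an equivalence for all $G\in\cX$.
It is one for $G\in\cB$.
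The morphisms $V\to G$ with $V\in\cB$ therefore lift to $q^*q_*G$.
They cover both $q^*q_*G$ and $G$, so $\varepsilon_G$ is an effective epimorphism.
By left exactness, the base change of the diagonal of $\varepsilon_G$ to $V\times_GV'$ is $\varepsilon_{V\times_GV'}$.
By induction on $m$, all the $\varepsilon_G$ are $m$-connective for every $m$.
Since $\cX$ is hypercomplete, the claim follows.

So $\cX$ is an accessible left exact localization of $\PSh(\cB)$.
By \cite[6.5.2.19]{HTT}, there is a topology on $\cB$ such that $\cX$ is a localization of $\Sh(\cB)$ inverting only $\infty$-connective morphisms.
It inverts all of them because $\cX$ is hypercomplete.
Thus $\cX$ is the hypercompletion of $\Sh(\cB)$, which is $n$-localic by \cite[\S 6.4.5]{HTT}.
\end{proof}

By Proposition \ref{prop:geometric_to_space}, and by Proposition \ref{prop:space_to_geometric} with $T=\Sp k$, the higher $k$-analytic Deligne-Mumford stacks are exactly the truncated stacks $h_X$ with $X\in\dAn^0$.
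By Proposition \ref{prop:localic}, these are the $h_X$ with $X$ discrete and $n$-localic for some $n$.
The functor $h$ is fully faithful by Proposition \ref{prop:points}(ii), and its inverse extends $\Phi$ by Theorem \ref{thm:embedding}.
This proves Theorem \ref{thm:stacks}.

\begin{thebibliography}{99}

\bibitem{And} M.~André, \emph{Homologie des algèbres commutatives}, Grundlehren Math.\ Wiss.\ 206, Springer, 1974.

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Théorie des topos et cohomologie étale des schémas (SGA 4), Tome 1}, Lecture Notes in Math.\ 269, Springer, 1972.

\bibitem{BKK} O.~Ben-Bassat, J.~Kelly and K.~Kremnizer, \emph{A perspective on the foundations of derived analytic geometry}, arXiv:2405.07936.

\bibitem{BN} D.~Borisov and J.~Noel, \emph{Simplicial approach to derived differential manifolds}, arXiv:1112.0033.

\bibitem{BG} S.~Bosch and U.~Görtz, \emph{Coherent modules and their descent on relative rigid spaces}, J.\ Reine Angew.\ Math.\ 495 (1998), 119--134.

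\bibitem{BGR} S.~Bosch, U.~Güntzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math.\ Wiss.\ 261, Springer, 1984.

\bibitem{Car} D.~Carchedi, \emph{Higher orbifolds and Deligne-Mumford stacks as structured infinity-topoi}, Mem.\ Amer.\ Math.\ Soc.\ 264 (2020), no.~1282.

\bibitem{CS} D.~Carchedi and P.~Steffens, \emph{On the universal property of derived manifolds}, arXiv:1905.06195.

\bibitem{Hub} R.~Huber, \emph{Étale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem{dJvdP} J.~de Jong and M.~van der Put, \emph{Étale cohomology of rigid analytic spaces}, Doc.\ Math.\ 1 (1996), 1--56.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann.\ of Math.\ Stud.\ 170, Princeton University Press, 2009.

\bibitem{DAGV} J.~Lurie, \emph{Derived algebraic geometry V: Structured spaces}, arXiv:0905.0459.

\bibitem{DAGIX} J.~Lurie, \emph{Derived algebraic geometry IX: Closed immersions}, preprint, 2011.

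\bibitem{PYstacks} M.~Porta and T.~Y.~Yu, \emph{Higher analytic stacks and GAGA theorems}, Adv.\ Math.\ 302 (2016); arXiv:1412.5166.

\bibitem{PY} M.~Porta and T.~Y.~Yu, \emph{Derived non-archimedean analytic spaces}, Selecta Math.\ (N.S.) 24 (2018); arXiv:1601.00859.

\bibitem{PYHom} M.~Porta and T.~Y.~Yu, \emph{Derived Hom spaces in rigid analytic geometry}, arXiv:1801.07730.

\bibitem{Pri} J.~P.~Pridham, \emph{A differential graded model for derived analytic geometry}, arXiv:1805.08538.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
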